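# Tight communication bounds for parallel Strassen multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

The CAPS algorithm of Ballard, Demmel, Holtz, Lipshitz and Schwartz parallelizes Strassen's algorithm on $P$ processors. Its arithmetic and bandwidth are optimal up to constant factors, and its latency is optimal up to a factor $\log P$. We strengthen this theorem in three ways.

First, we remove the logarithmic gap. Our schedule runs on any number of processors up to $n^2$ and balances the arithmetic to within a constant number of operations per communication round.

Second, we prove matching lower bounds for every algorithm that forms Strassen's products, however it computes their operands. The proof rests on a sharp rank inequality for the tensor powers of Strassen's formulas.

Third, for load-balanced bilinear executions with ample memory and $P$ a power of 7, we determine the optimal leading constant of the bandwidth. It is half that of CAPS.

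## 1. Introduction

Throughout, $n=2^k$ and $\omega=\log_2 7$. Strassen's straight-line program [1] multiplies two $n\times n$ matrices over a field $\mathbb F$ with $f(n)=7n^\omega-6n^2$ operations. Among them are $7^k=n^\omega$ products $u_s(A)\,v_s(B)$ of linear forms, indexed by $s\in[7]^k$.

### 1.1 Model

There are $P$ fully connected processors, each with $M$ words of memory, buffers included. An execution alternates local computation phases with communication *rounds*. In a round, each processor sends at most one message and receives at most one. The costs are:

- the latency $L$, the number of rounds;
- the bandwidth $W$, the sum over rounds of the longest message length;
- the arithmetic $F$, the sum over phases of the largest number of operations done by one processor.

This is the synchronous form of the model of [2]. These quantities bound the critical-path costs used there from above. Our lower bounds also hold for critical-path costs (see the end of Section 3). The paper [2] counts a word both when it is sent and when it is received, so we halve its constants when quoting them.

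Schedules do not depend on the values of the entries. As in [2], index calculations are not charged. A layout of a matrix is *$c$-balanced* if every entry is on exactly one processor and no processor has more than $cn^2/P$ entries. Put

$$
M_*=\frac{n^2}{P^{2/\omega}},\qquad
W_*=\frac{n^\omega}{PM^{\omega/2-1}}+M_*,\qquad
L_*=\frac{n^\omega}{PM^{\omega/2}}+\log_2 P .
$$

### 1.2 Previous results

**Algorithms.** For $P$ a power of 7 and a special layout, CAPS [2] achieves

$$
F=\frac{f(n)}P,\qquad W=O(W_*),\qquad
L=\Theta\!\left(\Big(\frac{n^\omega}{PM^{\omega/2}}+1\Big)\log P\right).
$$

With ample memory its bandwidth is $6M_*-6n^2/P$. McColl and Tiskin [3] had earlier obtained a memory–communication tradeoff in the BSP model, which counts supersteps rather than messages.

Section 6.5 of [2] asks two questions. Can the arithmetic bound be attained exactly for arbitrary $P$, with communication of optimal order? And what is the optimal constant in the communication bound?

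Tang and Gao [4] handle arbitrary $P$ with arithmetic within a factor $1+\varepsilon$ of optimal, for fixed $\varepsilon>0$. With ample memory they obtain bandwidth of optimal order and latency $O(\log P)$, which they conjecture is tight. Their variant with vanishing relative imbalance has latency $O(\log n)$.

**Lower bounds for a fixed computation graph.** The bounds $W=\Omega(W_*)$ and $L=\Omega(n^\omega/(PM^{\omega/2})+1)$ were proved in [5, 6], assuming no recomputation. Scott, Holtz and Schwartz [7] treated further recursive algorithms. Bilardi and De Stefani [8] and Nissim and Schwartz [9] allowed recomputation. All these results assume that the additions follow the recursive computation graph.

**Lower bounds when the additions may be reorganized.** Solomonik, Demmel and Hoefler [10] introduced a rank method for this setting. To our knowledge the best bounds for Strassen's algorithm are those of Ju, Zhang and Solomonik [11]. Without recomputation, they prove $\Omega(n^\omega/M^{\log_2 3-1})$ words in the sequential case and $\Omega(n^{\log_3 7}/P^{\log_3 2})$ in the parallel case. Both leave a polynomial gap to the known upper bounds.

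### 1.3 New results

Implied constants depend only on the balance parameter $c$.

**Theorem 1 (schedule).** For every $c\ge1$ there is a constant $K$ with the following property. Let $n\ge4$, let $P$ be any integer with $2\le P\le n^2$, and let $M\ge K(n^2/P+\log_2P)$. For any prescribed $c$-balanced layouts of $A$, $B$ and $C=AB$, there is a schedule that executes each operation of Strassen's program exactly once and has

$$
F\le \frac{f(n)}P+O(L_*),\qquad W=O(W_*),\qquad L=O(L_*).
$$

For example, at $M=\Theta(n^2/P)$ the latency drops from $\Theta(P^{\omega/2-1}\log P)$ to $O(P^{\omega/2-1})$. Every schedule of the program has $F\ge f(n)/P$. So the theorem also answers the first question of [2], up to the rounding term $O(L_*)$.

Call a matrix multiplication algorithm *Strassen-based* if, for every $s\in[7]^k$, some processor at some moment of a computation phase holds nonzero scalar multiples of both $u_s(A)$ and $v_s(B)$. Processors may apply arbitrary field operations to their words and to constants. If $\mathbb F$ is finite, they may instead apply arbitrary functions, with one field element per word. Thus reordered sums, changes of basis, recomputation and nonlinear coding are all allowed.

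**Theorem 2 (lower bounds).** Every Strassen-based algorithm with $c$-balanced inputs satisfies

$$
W\ge\max\Big\{\frac{n^\omega}{PM^{\omega/2-1}}-M,\ \ 2M_*-\frac{2cn^2}{P}\Big\},
$$

$$
L\ge\max\Big\{\frac{\sqrt7\,n^\omega}{PM^{\omega/2}}-1,\ \ \frac12\log_2\frac Pc\Big\}.
$$

In particular, $W=\Omega(W_*)$ and $L=\Omega(L_*)$ once $P$ exceeds a constant depending on $c$. A sequential Strassen-based algorithm with a cache of $M$ words reads at least $n^\omega/M^{\omega/2-1}-M$ words.

Hence the schedule of Theorem 1 has bandwidth and latency of optimal order in this whole class. Theorem 2 also closes the gaps left in [11] and shows that the $O(\log P)$ latency of [4] is tight in this model.

A *bilinear execution* is the setting of [10, 11], except that we permit recomputation. Its words have three types: linear forms in $A$, linear forms in $B$, and linear combinations of Strassen's products. An operation either takes a linear combination of words of one type or forms a product $u_s(A)v_s(B)$ from its two operands.

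**Theorem 3 (leading constant).**

(a) Let $0\le\varepsilon\le\frac12$. Suppose a bilinear execution starts with one copy of the input, and no processor forms more than $(1+\varepsilon)n^\omega/P$ products. Then

$$W\ge 3(1-2\varepsilon)M_*-3n^2/P .$$

(b) Let $P=7^d\le n^2$ with $d\ge1$, and let $M\ge K'M_*$ for a suitable constant $K'=K'(c)$. For any $c$-balanced layouts there is a schedule of Strassen's program in which every processor forms exactly $n^\omega/P$ products, and

$$
W\le\Big(3+O\big((\log P)^{2/\omega-1}\big)\Big)M_*,\qquad L=O(\log P),\qquad F\le \frac{f(n)}P+O(\log P).
$$

In this regime the optimal constant as $P\to\infty$ is therefore 3, compared with 6 for CAPS. The corresponding constant for classical multiplication was determined by Al Daas et al. [12].

## 2. A rank inequality

Strassen's identity for $2\times2$ matrices is $AB=\sum_{i=1}^7u_i(A)v_i(B)\,w_i$, with the following data. The $E_{ij}$ are the matrix units.

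| $i$ | $u_i$ | $v_i$ | $w_i$ |
|---|---|---|---|
| 1 | $a_{11}+a_{22}$ | $b_{11}+b_{22}$ | $E_{11}+E_{22}$ |
| 2 | $a_{21}+a_{22}$ | $b_{11}$ | $E_{21}-E_{22}$ |
| 3 | $a_{11}$ | $b_{12}-b_{22}$ | $E_{12}+E_{22}$ |
| 4 | $a_{22}$ | $b_{21}-b_{11}$ | $E_{11}+E_{21}$ |
| 5 | $a_{11}+a_{12}$ | $b_{22}$ | $E_{12}-E_{11}$ |
| 6 | $a_{21}-a_{11}$ | $b_{11}+b_{12}$ | $E_{22}$ |
| 7 | $a_{12}-a_{22}$ | $b_{21}+b_{22}$ | $E_{11}$ |

For $s\in[7]^k$ put $u_s=u_{s_1}\otimes\cdots\otimes u_{s_k}$, and define $v_s$ and $w_s$ likewise. Then $AB=\sum_su_s(A)v_s(B)w_s$ for $n\times n$ matrices. For $S\subseteq[7]^k$, let $\rho_A(S)$, $\rho_B(S)$ and $\rho_C(S)$ be the ranks of $\{u_s\}_{s\in S}$, $\{v_s\}_{s\in S}$ and $\{w_s\}_{s\in S}$.

**Theorem 4.** Over any field, for every $S\subseteq[7]^k$ and any two distinct $X,Y\in\{A,B,C\}$,

$$|S|\le\big(\rho_X(S)\,\rho_Y(S)\big)^{\omega/4}.$$

By the arithmetic–geometric mean inequality, it follows that

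$$\rho_X(S)+\rho_Y(S)\ge2|S|^{2/\omega}.\tag{1}$$

Equality holds for the products of any complete recursive subproblem.

One family alone cannot give this exponent. The set $\{1,3,4\}^k$ has $3^k$ elements and $\rho_A=2^k$, which accounts for the exponent $\log_2 3$ in [11]. As observed there for classical multiplication, a set of low rank in one family may have high rank in another. The next lemma quantifies this for Strassen's formulas. Define

$$
G=\begin{pmatrix}1&0&0&0\\0&1&1&0\\0&1&0&1\\0&0&1&1\end{pmatrix},
\qquad g(j,l)=\sum_{j'\le j}\ \sum_{l'\le l}G_{j'l'}\quad(0\le j,l\le4).
$$

**Lemma 5.** Let $X\ne Y$. If $I\subseteq[7]$ has $\rho_X(I)\le j$ and $\rho_Y(I)\le l$, then $|I|\le g(j,l)$.

*Proof.* If $j=0$ or $l=0$, then $I$ is empty. For $j,l\ge1$ we have $g(j,l)=2\min(j,l)-1$, except that $g(2,2)=2$ and $g(3,3)=4$.

The table gives

$$
\begin{aligned}
u_1&=u_3+u_4=u_2-u_6=u_5-u_7,\\
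v_1&=v_2+v_5=v_6-v_3=v_7-v_4,\\
w_1&=w_6+w_7=w_4-w_2=w_3-w_5 .
\end{aligned}
$$

So each family splits $\{2,\dots,7\}$ into three pairs, and the nine pairs are all different. Each family spans a 4-dimensional space. Hence its first vector, together with any one vector from each of its pairs, is a basis.

Fix a family and a nonempty set $I$ of rank $\rho$. If $I$ contains neither the index 1 nor a whole pair, it is independent and $|I|=\rho$. Otherwise, if $I$ meets $e$ pairs, then $\rho=e+1$ and $|I|\le2e+1$. In both cases $|I|\le2\rho-1$. For $\rho\ge2$, equality forces $I$ to consist of the index 1 and $\rho-1$ whole pairs.

Only the two exceptional values remain. If $j=l=2$ and $|I|=3$, then $I\setminus\{1\}$ is a pair of both families. If $j=l=3$ and $|I|=5$, then $[7]\setminus I$ is a pair of both families. Both are impossible. ∎

Put $r=4/\omega=\log_7 16$. Since $7^{17}<16^{12}$ and $16<7^2$, we have $17/12<r<2$.

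We use Bonami's hypercontractive inequality [13]. For a real function $\phi$ on $\{\pm1\}^2$ with the uniform measure, and $1\le r\le2$, it states that

$$
\sum_{J\subseteq\{1,2\}}(r-1)^{|J|}\,\hat\phi(J)^2\le\big(\mathbb E|\phi|^r\big)^{2/r},
\qquad \hat\phi(J)=\mathbb E\Big[\phi(z)\prod_{i\in J}z_i\Big].\tag{2}
$$

**Lemma 6.** If $a,b\in\mathbb R^4$ are nonnegative and nonincreasing, then $a^{\mathsf T}Gb\le\|a\|_r\|b\|_r$.

*Proof.* The matrix $G$ has the orthogonal eigenvectors

$$(1,0,0,0),\quad(0,1,1,1),\quad(0,1,0,-1),\quad(0,1,-2,1),$$

with eigenvalues $1,2,1,-1$. Cauchy–Schwarz in this basis, weighted by the absolute values of the eigenvalues, gives $a^{\mathsf T}Gb\le\sqrt{q(a)q(b)}$, where

$$q(a)=\|a\|_2^2+\tfrac13(a_2+a_3+a_4)^2 .$$

It suffices to show that $D(a)=\|a\|_r^2-q(a)\ge0$.

If $a_2=0$, then $D(a)=0$. Otherwise

$$\frac{\partial D}{\partial a_1}=2\|a\|_r^{2-r}a_1^{r-1}-2a_1\ge0,$$

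so we may decrease $a_1$ to $a_2$. After scaling, $a=(1,1,x,y)$ with $1\ge x\ge y\ge0$.

Put $t=2-x-y$ and $\delta=x-y$. Then $0\le\delta\le\min(t,2-t)$, so $\delta^2\le t(2-t)$. Expanding gives

$$q(a)=7-4t+\tfrac56t^2+\tfrac12\delta^2 .$$

Apply (2) to the function whose table of values has rows $(1,1)$ and $(x,y)$. Its Fourier coefficients, of degrees $0,1,1,2$, have absolute values $(4-t)/4$, $t/4$, $\delta/4$, $\delta/4$. Since $4^{2/r}=7$,

$$
\begin{aligned}
\|a\|_r^2&\ge\tfrac7{16}\big[(4-t)^2+(r-1)t^2+r(r-1)\delta^2\big]\\
&=7-\tfrac72t+\tfrac{7r}{16}t^2+\tfrac{7r(r-1)}{16}\delta^2\\
&\ge7-\tfrac72t+\tfrac7{12}t^2+\tfrac14\delta^2 .
\end{aligned}
$$

The last step uses $r>4/3$ and $r(r-1)>85/144>4/7$. Therefore $D(a)\ge\frac14\big(t(2-t)-\delta^2\big)\ge0$. ∎

*Proof of Theorem 4.* We use induction on $k$. For $k=0$, both ranks equal $|S|\in\{0,1\}$.

For $k\ge1$, define

$$S_i=\{s':(i,s')\in S\},\qquad \alpha_i=\rho_X(S_i)^{1/r},\qquad\beta_i=\rho_Y(S_i)^{1/r}.$$

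By induction, $|S|\le\sum_i\alpha_i\beta_i$.

Let $x_1,\dots,x_7$ be the vectors of family $X$. Scan them in nonincreasing order of $\alpha_i$, keeping each vector that is independent of those already kept. Four are kept. Call their weights $a_1\ge\dots\ge a_4$. This choice has two properties.

- For each $\theta\ge0$, the set $\{i:\alpha_i>\theta\}$ is an initial segment of the scan. Its rank is therefore $J(\theta)=|\{j:a_j>\theta\}|$.
- The spaces $x_i\otimes\operatorname{span}\{x_{s'}:s'\in S_i\}$, for the four kept indices $i$, form a direct sum. Hence $\rho_X(S)\ge\|a\|_r^r$.

Define $b$ and $J'$ in the same way from $Y$ and the $\beta_i$. Lemmas 5 and 6 give

$$
\begin{aligned}
\sum_i\alpha_i\beta_i
&=\int_0^\infty\!\!\int_0^\infty\big|\{i:\alpha_i>\theta,\ \beta_i>\eta\}\big|\,d\theta\,d\eta\\
&\le\int_0^\infty\!\!\int_0^\infty g\big(J(\theta),J'(\eta)\big)\,d\theta\,d\eta\\
&=a^{\mathsf T}Gb\ \le\ \|a\|_r\|b\|_r\ \le\ \big(\rho_X(S)\rho_Y(S)\big)^{1/r}.
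\end{aligned}
$$

Since $1/r=\omega/4$, this completes the induction. ∎

## 3. Proof of Theorem 2

If $\rho$ linearly independent linear forms in the inputs can be computed from $z$ words, then $\rho\le z$. For field operations, this holds because the forms are algebraically independent, while a field generated by $z$ elements has transcendence degree at most $z$. For arbitrary functions over a finite field, it holds because the forms jointly take $|\mathbb F|^\rho$ values.

The forms $u_s(A)$ and $v_s(B)$ involve disjoint sets of variables. So (1) yields:

> **(∗)** If both operands of every product in $S$ can be computed from the same $z$ words, then $|S|\le(z/2)^{\omega/2}$.

This statement involves only the operands, which is why recomputation causes no difficulty.

Assign each $s$ to one processor and one moment at which that processor holds both operands. Some processor $p$ is assigned at least $n^\omega/P$ indices. It receives at most $W$ words.

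**Memory-dependent bandwidth.** We use the segment argument of [14, 15]. Regard the words of a message as arriving one at a time, and cut the history of $p$ after every $M$-th arrival. There are at most $W/M+1$ segments. Everything held during a segment is computable from the at most $M$ words present at its start and the at most $M$ words that arrive. By (∗),

$$n^\omega/P\le(W/M+1)\,M^{\omega/2}.$$

This is the first bandwidth bound. Taking $P=1$ and treating reads as arrivals gives the sequential bound.

**Memory-independent bandwidth.** Everything $p$ ever holds is computable from at most $2cn^2/P+W$ words. By (∗), $2cn^2/P+W\ge2(n^\omega/P)^{2/\omega}=2M_*$.

**Memory-dependent latency.** There are $L+1$ computation phases. In each, everything $p$ holds is computable from $M$ words. Hence $n^\omega/P\le(L+1)(M/2)^{\omega/2}$, and $2^{\omega/2}=\sqrt7$.

**Logarithmic latency.** This is a fan-in and fan-out argument, valid for every matrix multiplication algorithm. By induction on rounds, the initial data of one processor can influence at most $2^L$ processors. Likewise, one processor can be influenced by the initial data of at most $2^L$ processors.

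Every entry of the first column of $C$ depends on $b_{11}$. So that column ends up on at most $2^L$ processors, which are influenced by at most $4^L$ processors in all. The column also depends on every entry of $A$. Thus $4^L\cdot cn^2/P\ge n^2$.

**The asymptotic form.** Put $Z=n^\omega/(PM^{\omega/2})$, so that $W_*=ZM+M_*$ and $L_*=Z+\log_2P$. For large $P$, the second bandwidth bound gives $W\ge M_*$. If $Z\ge2$, the first gives $W\ge ZM/2$. If $Z<2$, then $ZM=Z^{1-2/\omega}M_*<2M_*$. Hence $W=\Omega(W_*)$. Also $L+1\ge Z$, and $L\ge\frac14\log_2P$ for $P\ge c^2$. Hence $L=\Omega(L_*)$. ∎

These bounds also hold for asynchronous critical-path costs. The first three arguments need only count the words or messages received by one processor. For the fourth, number each message by the length of the longest chain of messages ending with it, and use these numbers as rounds.

## 4. Proof of Theorem 1

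CAPS takes all its depth-first steps first. It therefore repeats all $\log_7P$ breadth-first levels for every group of $P$ local multiplications.

We instead process subproblems in batches whose size depends on the depth. Going up one level, the total amount of data shrinks by a factor $4/7$, but we shrink the storage allowed for a batch only by $2/3$. The number of batches then shrinks by $6/7$. Both the storage and the number of batches form geometric series.

### 4.1 Moving data

By König's edge-colouring theorem, a bipartite multigraph of maximum degree $\Delta$ is a union of $\Delta$ matchings. So a transfer in which each processor sends to at most $\Delta$ processors, and receives from at most $\Delta$, takes at most $\Delta$ rounds.

An array of length $\ell$ is in *block layout* if position $x\in\{0,\dots,\ell-1\}$ is on processor $\lfloor x/h\rfloor$, where $h=\lceil\ell/P\rceil$.

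**Lemma 7.** Take two arrays in block layout, of lengths $\ell'$ and $\ell$ with $\ell'\le\ell\le7\ell'$. Suppose $x\mapsto ax+o$, with $a\in\{1,4\}$, maps the positions of the first into those of the second. Copying along this map, in either direction, takes at most 8 rounds with messages of at most $\lceil\ell/P\rceil$ words.

*Proof.* The block sizes satisfy $h'\le h\le7h'$. A block of the first array maps into an interval of length at most $4h$, which meets at most 5 blocks. The preimage of a block of the second array is an interval of length at most $h\le7h'$, which meets at most 8 blocks. ∎

**Lemma 8.** For $2\le P\le n^2$, a matrix can be moved between any two $O(1)$-balanced layouts in $O(\log P)$ rounds, with messages and memory of size $O(n^2/P)$.

*Proof.* Let $2^e$ be the largest power of two not exceeding $P$. At the cost of one round at each end, processor $p-2^e$ can act for each processor $p\ge2^e$. Each of the $2^e$ active processors is then the source, and the destination, of at most $h=O(n^2/P)$ words. By König's theorem the words split into $h$ partial permutations.

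By Beneš's theorem [16], any permutation of $2^e$ processors can be routed in $2e-1$ stages, using the hypercube dimensions $1,\dots,e,\dots,1$ in order. In each stage, each pair of neighbours in the current dimension either swaps its two words or keeps them. Route all $h$ permutations together, with one message per processor per stage. ∎

The bandwidth of this step is $O((n^2/P)\log P)=O(M_*)$. We may therefore assume that the inputs and the output are in block layout, with their entries in any order we choose.

An entry of a $2^e\times2^e$ matrix is specified by quadrant digits $q_1,\dots,q_e\in\{0,1,2,3\}$, where $q_1$ is the top-level quadrant. We store it at position $\sum_iq_i4^{i-1}$.

A *batch* is a list of subproblems at the same recursion depth. Its left operands are concatenated into one array in block layout, and so are its right operands and its results. With our ordering, the positions $4x+q$ of such an array list the $q$-th quadrants of all its matrices, again in the same format.

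### 4.2 Balancing the local multiplications

**Lemma 9.** Consider a batch of $N$ multiplications of $b\times b$ matrices, where $b$ is a power of two and $2P\le N\le4P$. It can be computed without recomputation in $O(1)$ rounds, with bandwidth and memory $O(b^2)$ and arithmetic cost at most $\lceil Nf(b)/P\rceil$.

*Proof.* We use McNaughton's wrap-around rule [17]. Run depth-first, each multiplication is a job of $f=f(b)$ operations whose state always fits in $O(b^2)$ words. Put $H=\lceil Nf/P\rceil$, so $2f\le H\le4f$.

Associate job $\sigma\in\{0,\dots,N-1\}$ with the interval $[\sigma f,(\sigma+1)f)$, and processor $p$ with $[pH,(p+1)H)$. A job contained in one processor's interval runs on that processor. Any other job overlaps two consecutive processors $p$ and $p+1$, in lengths $f-t$ and $t$ respectively. In that case $p+1$ performs the *first* $t$ operations of the job, and $p$ finishes it.

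Send the operands of each job to the processor that starts it. Then proceed in three steps.

1. Each processor first performs the initial part of the split job that it starts, if there is one. It then works on its unsplit jobs. It stops after $f$ operations in total, or when it runs out of such work.
2. In one round, the state of each split job moves from $p+1$ to $p$.
3. Each processor performs all its remaining operations.

Every initial part has fewer than $f$ operations, so it is complete after step 1.

A processor that must finish a split job has total load $H$, of which less than $f$ belongs to that job. It therefore has more than $H-f\ge f$ operations available in step 1. Every other processor has its whole load available in step 1. So step 3 takes at most $H-f$ operations, and the arithmetic cost is at most $H$.

Finally, send the results to the output array. Each processor handles at most 5 jobs. The block size of the arrays lies between $2b^2$ and $4b^2$, so a block meets at most 5 jobs and a job meets at most 2 blocks. The initial and final transfers thus have bounded degree. ∎

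### 4.3 The schedule

The constant $K\ge1$ is fixed at the end of the proof. Let $d$ be the least nonnegative integer such that

$$7^d\ge2P\qquad\text{and}\qquad n^2/4^d\le M/K .$$

The value $k$ satisfies both conditions, because $7^k\ge2\cdot4^k\ge2P$ and $M\ge K$. So $1\le d\le k$. Put $m=n^2/4^d$ and $T=7^d/P$.

By the minimality of $d$, one of two cases holds.

- If $7^{d-1}<2P$, then $T<14$. Also $m\le M_*$, since $7^d\ge P$.
- Otherwise $m>M/(4K)\ge n^2/(4P)$. Then $4^d<4P$, and $T=n^\omega/(Pm^{\omega/2})$ with $m=\Theta(M)$.

In both cases,

$$d\le1+\log_2P,\qquad T+d=O(L_*),\qquad Tm=O(W_*).\tag{3}$$

For $0\le j\le d$, define

$$\kappa_j=4P\cdot6^{\,j-d},\qquad N_j=\lceil\kappa_j\rceil .$$

All processors cooperate in the following recursive procedure. It starts with the single problem at depth 0.

**Multiply a batch of $N$ subproblems at depth $j$.**

- **Split**, if $N>N_j$. Copy the first $\lfloor N/2\rfloor$ and the last $\lceil N/2\rceil$ subproblems into two batches. Multiply these at depth $j$, one after the other, and concatenate the results.
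- **Expand**, if $N\le N_j$ and $j<d$.
  1. Copy the four quadrant arrays of each operand into block layout.
  2. Perform Strassen's 10 operand additions entrywise, giving seven pairs of arrays.
  3. Concatenate these into a batch of $7N$ subproblems, and multiply it at depth $j+1$.
  4. Separate the result into seven arrays, and perform Strassen's 8 output additions entrywise.
  5. Interleave the four resulting quadrant arrays.
- **Base**, if $N\le N_d$ and $j=d$. Apply Lemma 9.

Temporary arrays are freed when a call returns. Every copy in Split and Expand is covered by Lemma 7. The entrywise additions are local, because arrays of equal length have the same layout. Each operation of Strassen's program is executed exactly once.

**Lemma 10.**

(i) Every call at depth $j$ has $N\le7N_j$. Each subproblem of depth $j$ belongs to at most four calls of that depth.

(ii) Every call at depth $j$ has $N=7^j$ or $N\ge\kappa_j/2$. In particular, Base calls have $2P\le N\le4P$, as Lemma 9 requires.

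(iii) There are $O(T+d)$ calls in total.

*Proof.* (i) The initial call has $N=1$. A call created by Expand has $N\le7N_{j-1}\le7N_j$. Three halvings reduce such a batch to size at most $N_j$.

(ii) The claim holds initially. Expand preserves it, because $7\kappa_j\ge\kappa_{j+1}$. The halves created by Split have size at least $\lfloor(N_j+1)/2\rfloor\ge\kappa_j/2$. At depth $d$, use $\kappa_d=4P$ and $7^d\ge2P$.

(iii) The Expand or Base calls at depth $j$ partition the $7^j$ subproblems of that depth. By (ii), their number is at most

$$1+\frac{2\cdot7^j}{\kappa_j}=1+\frac T2\Big(\frac67\Big)^{d-j}.$$

These calls are the leaves of a binary forest whose internal nodes are the Split calls of depth $j$. Summing over $j$ gives at most $2(d+1)+7T$ calls. ∎

### 4.4 Costs

**Latency.** Each call uses $O(1)$ rounds outside its recursive calls. So $L=O(T+d)=O(L_*)$.

**Bandwidth.** A call with $N$ subproblems at depth $j$ contributes $O(Nn^2/(4^jP)+1)$. By Lemma 10, the total is

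$$O\Big(\sum_{j=0}^d\Big(\frac74\Big)^j\frac{n^2}P+T+d\Big)=O(Tm+d).$$

This is $O(W_*)$ by (3), since $M_*\ge P^{1-2/\omega}=\Omega(\log P)$.

**Arithmetic.** The additions of an Expand call on arrays of length $\ell$ cost $18\lceil\ell/(4P)\rceil$. This exceeds a $1/P$ share of those additions by at most 18. A Base call exceeds its share by at most 1. Hence $F\le f(n)/P+O(T+d)$.

**Memory.** At any time at most four calls of each depth are active, and each keeps $O(1)$ arrays. At depth $j$, the block size of these arrays is at most

$$\frac{7(\kappa_j+1)n^2}{4^jP}+1=28\,m\Big(\frac23\Big)^{d-j}+\frac{7n^2}{4^jP}+1 .$$

Sum over $j$, and add the buffers and the workspace of Lemmas 8 and 9. The memory used is at most $K_1(m+n^2/P+\log_2P)$, where $K_1\ge1$ depends on $c$ but not on $K$. This is at most $2K_1M/K$. Taking $K=2K_1$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

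### 5.1 The lower bound

The seven products $u_iv_i$ are linearly independent. Indeed, in a vanishing linear combination, the monomials

$$a_{21}b_{12},\quad a_{12}b_{21},\quad a_{21}b_{11},\quad a_{11}b_{12},\quad a_{22}b_{21},\quad a_{12}b_{22}$$

successively force the coefficients of products $6,7,2,3,4,5$ to vanish. The coefficient of product 1 then vanishes too.

Tensor powers preserve independence. So every word of the third type has a unique coefficient vector indexed by $[7]^k$. The output $C_{ij}$ has coefficients $(w_s)_{ij}$. Since each $w_s$ is nonzero, every product must be formed.

Let $S_p$ be the set of products formed by processor $p$ and by no other. At most $(1+\varepsilon)n^\omega$ products are formed, counting repetitions. Therefore

$$\sum_p|S_p|\ge(1-\varepsilon)n^\omega,\qquad |S_p|\le(1+\varepsilon)n^\omega/P .$$

We count the three types of word separately, as in [10].

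The number of entries of $A$ initially on $p$, plus the number of words of the first type that $p$ receives, is at least $\rho_A(S_p)$. The same holds for $B$ and the second type.

For the third type, project coefficient vectors onto the coordinates in $S_p$. No other processor forms these products. So the projection of any word held outside $p$ lies in the span of the projections of the words sent by $p$. The projections of the outputs span a space of dimension $\rho_C(S_p)$. Assign each output to one processor that holds it at the end. Then the number of outputs assigned to $p$, plus the number of words of the third type that $p$ sends, is at least $\rho_C(S_p)$.

Sum over $p$. Each transmitted word is counted at most once, and at most $PW$ words are transmitted. Adding the three instances of (1) gives $\rho_A(S)+\rho_B(S)+\rho_C(S)\ge3|S|^{2/\omega}$. Hence

$$
\begin{aligned}
PW+3n^2&\ge3\sum_p|S_p|^{2/\omega}\\
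&\ge3(1-\varepsilon)n^\omega\Big(\frac{(1+\varepsilon)n^\omega}{P}\Big)^{2/\omega-1}\\
&\ge3(1-2\varepsilon)PM_* .
\end{aligned}
$$

The last step uses $(1+\varepsilon)^{2/\omega-1}\ge1-\varepsilon$. This proves (a). ∎

### 5.2 The upper bound

Most of the bandwidth is spent in the last few distributed levels. We merge these levels into a single exchange, in the manner of the BSP algorithms of [3]. We merge few enough of them to keep the latency logarithmic.

Put $m=n^2/4^d=M_*$, $t=\lfloor\log_7d\rfloor$ and $Q=7^t$. Since $P\le n^2$,

$$d/7<Q\le d\le(7/4)^d\le m .$$

**Upper levels.** Apply Lemma 8. Then perform $d-t$ nested Expand steps, with no splitting. Including their output stages and the final change of layout, these steps use $O(d)$ rounds, memory $O(m)$, and bandwidth

$$O\big(m(4/7)^t+d\,n^2/P\big).$$

They leave a batch of $P/Q$ subproblems, each with $4^tm$ entries per matrix.

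**Regrouping.** Give each subproblem its own group of $Q$ processors. Cut each of its matrices into $m$ *fibres*, each consisting of $4^t$ consecutive positions. Give each processor of the group $\lfloor m/Q\rfloor$ or $\lceil m/Q\rceil$ consecutive fibres.

Put $\lambda=4^tm/Q\ge1$. The old block size is $\lceil\lambda\rceil$, and the new intervals have lengths between $\lambda/2$ and $2\lambda$. So this transfer has bounded degree. It and its inverse cost $O(1)$ rounds and bandwidth $O(\lambda)=O(m(4/7)^t)$.

**The last $t$ levels.** The positions in a fibre differ exactly in the next $t$ quadrant digits. A processor can therefore apply $t$ levels of operand additions to each of its fibres locally, using $O(Q)$ operations and words per fibre. Each fibre yields one operand entry for each of the $Q$ descendant subproblems.

Assign one descendant to each processor of the group. In round $i=1,\dots,Q-1$, processor $p$ of the group sends to processor $p+i \bmod Q$ the operand entries it has computed for that processor. Each message has at most $2\lceil m/Q\rceil$ words.

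Every processor now solves its subproblem locally, forming exactly $7^{k-d}=n^\omega/P$ products. The results return in $Q-1$ rounds, with messages of at most $\lceil m/Q\rceil$ words. The $t$ levels of output additions are again local to fibres. Then the regrouping is undone and the pending Expand steps are completed.

**Totals.** The two exchanges cost at most $3(Q-1)\lceil m/Q\rceil\le3m+3Q$ words. We have

$$Q\le d\le dn^2/P=md(4/7)^d,\qquad (4/7)^t=Q^{2/\omega-1}=O(d^{\,2/\omega-1}).$$

Therefore $W\le\big(3+O(d^{\,2/\omega-1})\big)m$.

There are $O(d+Q)=O(\log P)$ rounds, and the memory used is $O(m)$. The arithmetic exceeds an equal share by $O(1)$ for each Expand step and by $O(Q)$ for the rounding of fibres. Thus $F\le f(n)/P+O(\log P)$. This proves (b). ∎

## 6. Scope

The results are stated for $n$ a power of two. Padding extends the asymptotic communication bounds of Theorem 1 to other $n$, but it does not preserve the leading constants. The arithmetic bound is relative to Strassen's straight-line program.

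We have not determined the optimal bandwidth constant when memory is limited or when $P$ is not a power of 7. Theorem 4 uses the particular structure of Strassen's formulas, so it does not settle the conjecture in [2] about all fast matrix multiplication algorithms.
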